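\documentclass[twoside,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Conjugate Reciprocal Polynomials and the Divergence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Petersen and Sinclair showed that the monic conjugate reciprocal polynomials
of degree $N$ with all roots on the unit circle fill the same volume as a ball
of radius $2$ in $\R^{N-1}$. Their proof rests on an integral of Dyson. We give
a proof which needs neither that integral nor the Vandermonde Jacobian leading
to it. The boundary of the set is swept out by a circle of copies of the
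corresponding set in degree $N-2$, and the divergence theorem turns this fact
into the usual recursion for the volumes of balls. We also give short proofs of
their theorems on the topology and the isometry group of the set.
\end{abstract}

\section{Introduction}

A monic polynomial of degree $N\ge1$ is {\it conjugate reciprocal}, or
{\it CR}, if it has the form
\[
f_w(x)=x^N+1+\sum_{n=1}^{N-1}c_nx^{N-n},\qquad c_{N-n}=\overline{c_n}.
\]
The coefficient vectors $w=(c_1,\dots,c_{N-1})$ make up a real subspace $H_N$
of $\C^{N-1}$, of dimension $N-1$. The standard Hermitian product is real on
$H_N$ and makes it a Euclidean space. Orthonormal coordinates are given by
$\sqrt2\operatorname{Re}c_n$ and $\sqrt2\operatorname{Im}c_n$ for $n<N/2$,
together with $c_{N/2}$ if $N$ is even. These are the coordinates of Petersen
and Sinclair \cite{PS}, so our distances and volumes agree with theirs. With
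$\T$ the unit circle, put
\[
W_N=\{w\in H_N:\text{ every root of $f_w$ lies on }\T\}.
\]
Thus $W_1$ is a point, whose $0$-dimensional volume is $1$, and $W_2=[-2,2]$.

\subsection{Statement of Results}

The four results below are due to Petersen and Sinclair. Our chief purpose is a
simpler proof of the last of them, the volume formula. Nothing from \cite{PS}
is assumed. Throughout, $\zeta=e^{2\pi i/N}$.

\begin{thm}\label{ball}
There is a homeomorphism $\Phi$ from an $(N-1)$-simplex onto $W_N$. In
particular, $W_N$ is topologically a closed $(N-1)$-ball.
\end{thm}

The {\it colour} of $w\in W_N$ is the cyclically ordered partition of $N$
obtained by reading the multiplicities of the roots of $f_w$ around $\T$.

\begin{cor}\label{colour}
The map $\Phi$ makes $W_N$ a coloured simplex. Each open face of dimension
$M-1$ has a single colour, with $M$ parts, and the colours on its boundary
arise by merging adjacent parts.
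\end{cor}

Define orthogonal maps of $H_N$ by $R:c_n\mapsto\zeta^nc_n$ and
$C:c_n\mapsto\overline{c_n}$. The first multiplies the roots of $f_w$ by
$\zeta$ and the second conjugates them, so both preserve $W_N$.

\begin{thm}\label{isom}
The maps $R$ and $C$ generate the isometry group of $W_N$. For $N\ge3$ this
group is dihedral of order $2N$.
\end{thm}

The restriction on $N$ is necessary, since a point and an interval have
isometry groups of orders $1$ and $2$.

\begin{thm}\label{volume}
For every $N\ge1$, the set $W_N$ and the ball of radius $2$ in $\R^{N-1}$ have
the same volume:
\[
\vol(W_N)=\frac{2^{N-1}\pi^{(N-1)/2}}{\Gamma\bigl(\frac{N+1}{2}\bigr)}.
\]
\end{thm}

\subsection{Motivation}

The proof of Theorem~\ref{volume} in \cite{PS} has two stages. First a change
of variables from coefficients to roots, whose Jacobian is a Vandermonde
product, gives
\begin{equation}\label{dyson}
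\vol(W_N)=\frac{1}{2\pi N!}\int_{[0,2\pi]^N}\prod_{j<k}
\bigl|e^{i\theta_j}-e^{i\theta_k}\bigr|\,d\theta_1\cdots d\theta_N .
\end{equation}
Then the value of the integral, due to Dyson \cite{Dy}, is quoted. There are
several ways to supply that value. One can remove the absolute values by
ordering the angles, convert the integral to a Pfaffian by de Bruijn's formula
\cite{dB}, and evaluate the Pfaffian, treating even and odd $N$ separately; see
\cite[\S7]{TW} for this method on the circle and \cite{DM} for a version on
alcoves. One can also derive it from Selberg's integral (see \cite{FW}), or
from the matrix models of Killip and Nenciu \cite[Lemma~4.4]{KN}. The volume of
the analogous set of real polynomials, found by DiPippo and Howe \cite{DH}, is
likewise obtained by integrating over the roots.

We dispense with both stages and prove directly that
\begin{equation}\label{rec}
(N-1)\vol(W_N)=8\pi\vol(W_{N-2})\qquad(N\ge3).
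\end{equation}
The left side is the flux of the radial vector field through $\partial W_N$.
A boundary point consists of a double root and a cofactor of degree $N-2$. The
flux density turns out to be an {\it affine} function of the cofactor, so the
cofactor may be replaced by its average, which is known by symmetry. The only
determinant that occurs is triangular, the only integral to be evaluated is
$\int_0^{2\pi}\cos^2(Nt/2)\,dt$, and the argument is the same for even and odd
$N$. We know of no earlier proof along these lines. Combined with
(\ref{dyson}), which we do not use, it gives an evaluation of Dyson's integral.

Several ingredients are borrowed. It is classical that the discriminant
hypersurface is ruled, and that its tangent hyperplane at a polynomial with one
double root consists of the polynomials vanishing at that root \cite{GKZ}. The
rotated sets $W_{N,\alpha}$ below play the part of the $\omega$-CR polynomials
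of \cite{PS}. The simplex of Section~\ref{top} is the Weyl alcove of $SU(N)$,
and the argument there is the standard one for symmetric products of the circle
(compare Morton \cite{Mo}); we claim no novelty for it. Section~\ref{geom}
keeps the plan of \cite{PS}, which is to recognize neighbouring vertices
metrically, but replaces their convolution estimate by a classical constant
term identity, a form of Laplace's integral for Legendre polynomials.

\subsection{Preliminary results about $W_N$}

We also regard $w\in H_N$ as the real valued function
\[
w(\theta)=\sum_{n=1}^{N-1}c_ne^{i(N/2-n)\theta}\qquad(\theta\in\R),
\]
and we set
\begin{equation}\label{F}
F_w(\theta)=e^{-iN\theta/2}f_w(e^{i\theta})=2\cos(N\theta/2)+w(\theta).
\end{equation}
Zeros of such functions are real, and are counted with multiplicity and modulo
$2\pi$ unless we say otherwise. So $F_w$ has at most $N$ zeros, with equality
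exactly when $w\in W_N$.

\begin{prop}\label{basic}
The polynomials $f_w$ with $w\in W_N$ are the products
$\prod_{j=1}^N(x-e^{i\theta_j})$ with $\theta_j\in\R$ and
$\sum_j\theta_j\equiv N\pi\pmod{2\pi}$. The set $W_N$ is compact, and those of
its points which have $N$ distinct roots, such as $0$, are interior points.
\end{prop}

\begin{proof}
The congruence says that the product $f$ has constant term $1$, so it is
necessary. If it holds, then $x^N\overline{f(1/\overline x)}$ is monic with the
same roots as $f$. It therefore equals $f$, which means that $f$ is CR. Hence
$W_N$ is a continuous image of a closed subset of $\T^N$. Finally, simple zeros
of $F_w$ are sign changes, and so persist under small changes of $w$.
\end{proof}

For $\alpha\in\R$ let
\[
W_{N,\alpha}=\{w\in H_N:\ 2\cos(N\theta/2+\alpha)+w(\theta)
\text{ has $N$ zeros}\}.
\]

\begin{prop}\label{centroid}
The set $W_{N,\alpha}$ has volume $\vol(W_N)$ and centroid $0$.
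\end{prop}

\begin{proof}
The centroid of $W_N$ is fixed by $R$, whose only fixed vector is $0$. The
substitution $\theta\mapsto\theta+2\alpha/N$ multiplies each $c_n$ by a number
of modulus $1$. It is thus an orthogonal map of $H_N$, and it carries $W_N$
onto $W_{N,\alpha}$.
\end{proof}

\subsection{The Area of $W_3$}

The first case of (\ref{rec}) shows the method. The boundary of $W_3$ consists
of the polynomials $(x-e^{it})^2(x+e^{-2it})$, for which
$c_1=e^{-2it}-2e^{it}$. Since $\|w\|^2=2|c_1|^2$, Green's theorem gives
\[
2\vol(W_3)=2\int_0^{2\pi}\operatorname{Im}
\Bigl(\overline{c_1}\,\frac{dc_1}{dt}\Bigr)\,dt
=\int_0^{2\pi}8\cos^2(3t/2)\,dt=8\pi .
\]
In general, averaging over the cofactor will leave the integrand
$8\cos^2(Nt/2)$.

\section{The Topology of $W_N$}\label{top}

\subsection{The Proof of Theorem~\ref{ball}}

Let $A$ be the set of $(\theta_1,\dots,\theta_N)\in\R^N$ with
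$\sum_j\theta_j=N\pi$ and
\begin{equation}\label{order}
\theta_1\le\theta_2\le\dots\le\theta_N\le\theta_{N+1}:=\theta_1+2\pi .
\end{equation}
The gaps $g_j=\theta_{j+1}-\theta_j$ identify $A$ affinely with the simplex
$\{g\in\R^N:g_j\ge0,\ \sum_jg_j=2\pi\}$. By Proposition~\ref{basic}, the
coefficients of $\prod_j(x-e^{i\theta_j})$ define a smooth map
$\Phi:A\to W_N$.

Given $w\in W_N$, list the zeros of $F_w$ on the whole real line, with
multiplicity, as a nondecreasing sequence $(\theta_j)_{j\in\mathbb Z}$. Then
$\theta_{j+N}=\theta_j+2\pi$. The $N$-tuples which satisfy (\ref{order}) and
yield the polynomial $f_w$ are precisely the blocks of $N$ consecutive terms of
this sequence. Each block has sum congruent to $N\pi$ modulo $2\pi$, and moving
a block one step to the right adds $2\pi$ to its sum. So exactly one block lies
in $A$. Thus $\Phi$ is a continuous bijection, and it is a homeomorphism
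because $A$ is compact. \qed

\subsection{The Proof of Corollary~\ref{colour}}

An open face of $A$ of dimension $M-1$ is specified by saying which $M$ of the
gaps are positive. These gaps cut the cyclic list of roots into $M$ runs of
equal roots, and the lengths of the runs are the colour. On the boundary of the
face further gaps vanish, and adjacent runs merge. \qed

\section{The Geometry of $W_N$}\label{geom}

Theorem~\ref{isom} is clear for $N\le2$, as $R$ reverses the interval $W_2$.
In this section $N\ge3$.

\subsection{The Vertices of $W_N$}

The vertices of $W_N$ are its points with a single root of multiplicity $N$.
They are the coefficient vectors $v_k$ of $(x+\zeta^k)^N$, with $k$ taken
modulo $N$. The $n$th entry of $v_k$ is $\binom Nn\zeta^{kn}$.

\begin{lemma}\label{vertices}
The vertices span $H_N$, and they are exactly the points of $W_N$ of greatest
norm. Among pairs of distinct vertices, $\langle v_j,v_l\rangle$ is least
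exactly when $l\equiv j\pm1\pmod N$.
\end{lemma}

\begin{proof}
For $0<n<N$ the sum $\sum_k\zeta^{-kn}v_k$ is a nonzero multiple of the $n$th
standard basis vector. So the vertices span $\C^{N-1}$ over $\C$, and hence
$H_N$ over $\R$. On $W_N$ the triangle inequality gives $|c_n|\le\binom Nn$.
Equality holds for every $n$ at a vertex, and equality for $n=1$ forces all the
roots to coincide. This proves the second assertion.

Let $P(s)$ be the constant term in $z$ of $(z+s+z^{-1})^N$. It is a monic
polynomial of degree $N$ with nonnegative coefficients. For
$\eta=e^{\pi ik/N}$ we have
$(1+\eta z)(1+\eta z^{-1})=\eta\,(z+2\cos(\pi k/N)+z^{-1})$. Comparing the
constant terms of the $N$th powers gives
\[
\langle v_j,v_{j+k}\rangle+2=\sum_{n=0}^N\binom Nn^2\zeta^{kn}
=(-1)^kP\bigl(2\cos(\pi k/N)\bigr).
\]
By symmetry we need only consider $1\le k\le N/2$. There $P(2\cos(\pi k/N))$ is
nonnegative and strictly decreasing in $k$, so the right side is least at $k=1$
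and nowhere else.
\end{proof}

\subsection{The Proof of Theorem~\ref{isom}}

An isometry of $W_N$, like any isometry between subsets of a Euclidean space,
extends to a rigid motion of the whole space. This motion fixes the centroid
$0$, so it is linear and orthogonal. By Lemma~\ref{vertices} it permutes the
vertices, it is determined by this permutation, and the permutation is a
symmetry of the cycle $v_1,\dots,v_N$. The isometry group therefore embeds in
the dihedral group of order $2N$. Since $Rv_k=v_{k+1}$ and $Cv_k=v_{-k}$, the
images of $R$ and $C$ generate that group. \qed

\section{The Volume of $W_N$}

We use the divergence theorem in the following standard form, which allows
edges and corners \cite[\S9.3]{Ma}. Let $K\subset\R^d$ be compact with
$\partial K=\Sigma\cup Z$. Suppose that $Z$ has $(d-1)$-dimensional Hausdorff
measure zero, that $\Sigma$ has finite area, and that near each point of
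$\Sigma$ we have $K=\{h\le0\}$ for a $C^1$ function $h$ with $dh\ne0$. Then,
with $\nu$ the outward unit normal,
\begin{equation}\label{div}
d\cdot\vol(K)=\int_\Sigma\langle w,\nu\rangle\,dS(w).
\end{equation}

\subsection{Polynomials with a Double Root}

Let $N\ge3$, and let $\Sigma$ be the set of $w\in W_N$ for which $F_w$ has one
double zero and $N-2$ simple zeros. The first lemma identifies the outward side
of $\Sigma$.

\begin{lemma}\label{side}
Let $w_0\in\Sigma$ have its double zero at $t$, and let $\varepsilon$ be the
sign of $F_{w_0}''(t)$. Near $w_0$ we have $W_N=\{h\le0\}$, where $h$ is
smooth, $h(w_0)=0$, and the differential of $h$ at $w_0$ is the nonzero
functional $u\mapsto\varepsilon u(t)$.
\end{lemma}

\begin{proof}
Fix a small interval $I$ about $t$. For $w$ near $w_0$, the function
$\varepsilon F_w$ has exactly $N-2$ zeros outside $I$, is positive at the ends
of $I$, and has positive second derivative on $I$. Its minimum on $I$ is
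attained at a critical point $\tau(w)$, which is smooth in $w$ by the implicit
function theorem. Put $h(w)=\varepsilon F_w(\tau(w))$. There are two zeros in
$I$ if $h(w)\le0$, and none otherwise. Since $F_{w_0}'(t)=0$, the chain rule
gives the stated differential. It does not vanish on
$u(\theta)=\cos((N/2-1)(\theta-t))$.
\end{proof}

A double zero at $t$ corresponds to the factor
\[
q_t(\theta)=2-2\cos(\theta-t)=-e^{-i(\theta+t)}(e^{i\theta}-e^{it})^2 ,
\]
and multiplication by $q_t$ maps $H_{N-2}$ into $H_N$. Fix an orthonormal basis
$e_1,\dots,e_{N-3}$ of $H_{N-2}$.

\begin{lemma}\label{det}
If $u,y\in H_N$ and $y(t)=0$, then the parallelepiped spanned by
$u,y,q_te_1,\dots,q_te_{N-3}$ has volume $|u(t)\,y'(t)|$.
\end{lemma}

\begin{proof}
An orthonormal basis of $H_N$ is a unitary basis of $\C^{N-1}$, so the volume
is the modulus of the determinant of the coefficient vectors. Multiplication by
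$e^{i(N/2-1)\theta}$ turns our functions into polynomials in $x=e^{i\theta}$ of
degree at most $N-2$, with the same coefficients. Let $U,Y$ be the polynomials
coming from $u,y$, and put $\xi=e^{it}$. After a unitary change of the last
$N-3$ vectors, the list becomes
\[
U,\quad Y,\quad (x-\xi)^2,\quad x(x-\xi)^2,\quad\dots,\quad x^{N-4}(x-\xi)^2 .
\]
Column operations replace $U$ and $Y$ by their remainders modulo $(x-\xi)^2$,
which are $U(\xi)+U'(\xi)(x-\xi)$ and $Y'(\xi)(x-\xi)$. The determinant is
therefore $U(\xi)Y'(\xi)$ times that of
$1,\ x-\xi,\ (x-\xi)^2,\dots,x^{N-4}(x-\xi)^2$. These polynomials are monic of
degrees $0,1,\dots,N-2$, so their determinant is $\pm1$. Finally
$|U(\xi)|=|u(t)|$, and $|Y'(\xi)|=|y'(t)|$ because $y(t)=0$.
\end{proof}

\subsection{The Proof of Theorem~\ref{volume}}

Let $N\ge3$. Dividing by $q_t$ and comparing leading terms, we see that $w$
lies in $W_N$ and $F_w$ has a multiple zero at $t$ if and only if
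\begin{equation}\label{param}
F_w=q_tG,\qquad
G(\theta)=v(\theta)-2\cos\bigl(\tfrac{N-2}{2}\theta+t\bigr),\qquad
v\in W_{N-2,\,t+\pi}.
\end{equation}
This expresses $w$ as a smooth function of $(t,v)$. The pairs with
$0\le t<2\pi$ for which $G$ has simple zeros and $G(t)\ne0$ correspond
bijectively to the points of $\Sigma$. They form a bounded set, so $\Sigma$ has
finite area. By Proposition~\ref{basic} and Corollary~\ref{colour}, the rest of
$\partial W_N$ lies in the image under the smooth map $\Phi$ of the faces of
dimension at most $N-3$, and so has area zero. Together with Lemma~\ref{side},
this shows that (\ref{div}) applies to $W_N$.

The partial derivatives of $w$ with respect to the coordinates of $v$ are
$q_te_1,\dots,q_te_{N-3}$. The partial derivative with respect to $t$ is
\[
y=-2\sin(\theta-t)\,G+q_t\,\partial_tG,
\qquad\text{for which}\qquad y(t)=0,\quad y'(t)=-2G(t).
\]
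By Lemma~\ref{det}, the flux of a vector $u\in H_N$ through the surface element
of $\Sigma$ has absolute value $|2G(t)u(t)|\,dv\,dt$. Since $F_w''(t)=2G(t)$,
Lemma~\ref{side} shows that $u$ points outward exactly when $G(t)u(t)>0$. Hence
\[
\langle u,\nu\rangle\,dS=2\,G(t)\,u(t)\,dv\,dt .
\]

Take $u=w$. As $F_w(t)=0$, equation (\ref{F}) gives $w(t)=-2\cos(Nt/2)$, and
(\ref{param}) gives $G(t)=v(t)-2\cos(Nt/2)$. So (\ref{div}) reads
\[
(N-1)\vol(W_N)=\int_0^{2\pi}\!\int_{W_{N-2,\,t+\pi}}
4\cos(Nt/2)\,\bigl(2\cos(Nt/2)-v(t)\bigr)\,dv\,dt .
\]
Here we have restored the excluded pairs $(t,v)$, which contribute nothing. The
integrand vanishes where $G(t)=0$, and for each $t$ the $v$ for which $G$ has a
multiple zero form a null set, again by Corollary~\ref{colour}.

For fixed $t$ the function $v\mapsto v(t)$ is linear. By
Proposition~\ref{centroid} it integrates to zero over $W_{N-2,\,t+\pi}$, and
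this set has volume $\vol(W_{N-2})$. Therefore
\[
(N-1)\vol(W_N)=\vol(W_{N-2})\int_0^{2\pi}8\cos^2(Nt/2)\,dt
=8\pi\vol(W_{N-2}),
\]
which is (\ref{rec}). The numbers $2^{N-1}\pi^{(N-1)/2}/\Gamma(\frac{N+1}2)$
satisfy the same recursion, and for $N=1,2$ they equal $1=\vol(W_1)$ and
$4=\vol(W_2)$. The theorem follows by induction. \qed

\end{document}
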